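\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts,indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\gtop}{\ge_{\mathrm{top}}}

\begin{document}

\title{Homotopy ribbon concordance is a partial order\\ on fibered knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if a fibered knot $J$ is homotopy ribbon concordant to a knot $K$ in the locally flat category, then $K$ is fibered and the monodromy of $J$ compresses to that of $K$. It follows that homotopy ribbon concordance partially orders the fibered knots, which is the fibered case of a conjecture stated by Friedl, Kitayama, Lewark, Nagel and Powell. We also answer their question whether $10_{99}$ is homotopy ribbon concordant to $12n_{582}$: it is not.
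\end{abstract}

\section{Introduction}

Let $C\subset S^3\times[0,1]$ be a locally flat concordance from an oriented knot $J$ to an oriented knot $K$, and let $\pi_J,\pi_K,\pi_C$ be the fundamental groups of the three exteriors. Gordon \cite{Gordon} showed that if $C$ is a smooth ribbon concordance, then
\begin{equation}\label{eq:HR}
\pi_J\to\pi_C \text{ is surjective}\qquad\text{and}\qquad \pi_K\to\pi_C \text{ is injective}.
\end{equation}
He conjectured that ribbon concordance is a partial order, and proved this for a class of knots containing the fibered ones. The full conjecture was proved by Agol \cite{Agol}.

A locally flat concordance satisfying \eqref{eq:HR} is called a {\it homotopy ribbon concordance}, and we write $J\gtop K$ when one exists. Friedl and Powell \cite{FP} proved that $\Delta_K$ then divides $\Delta_J$. Friedl, Kitayama, Lewark, Nagel and Powell \cite{FKLNP} found further obstructions and stated the conjecture that $\gtop$ is a partial order. Even transitivity is unclear, because injectivity might be lost when two concordances are stacked. They posed this as a separate question, and also asked whether $J\gtop K$ implies $g(J)\ge g(K)$. In this note we determine the relation $J\gtop K$ whenever $J$ is fibered.

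For a fibered knot $J$, let $F_J$ be the fiber and $\varphi_J$ the monodromy, taken to be the identity near $\partial F_J$. We say that $\varphi_J$ {\it compresses to} $\varphi_K$ if there are a $3$--manifold $H$, obtained from $F_K\times[0,1]$ by attaching $1$--handles to $F_K\times\{1\}$, an identification $\partial H=(-F_J)\cup F_K$ under which $F_K=F_K\times\{0\}$, and a diffeomorphism of $H$ extending $\varphi_J\cup\varphi_K$.

\begin{thm}\label{thm:Main}
Let $J\subset S^3$ be a fibered knot and $K\subset S^3$ be any knot. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $J\gtop K$.
\item[\rm(b)] $K$ is fibered, and $\varphi_J$ compresses to $\varphi_K$.
\item[\rm(c)] In some smooth $h$--cobordism from $S^3$ to $S^3$, there is a smooth concordance from $J$ to $K$ whose exterior is built from a collar on the exterior of $K$ with only $1$--handles and $2$--handles.
\end{itemize}
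\end{thm}

The new content is that (a) implies the other two conditions. When $K$ is the unknot, this is a theorem of Casson and Gordon \cite{CG}. Condition (c) is strongly homotopy-ribbon concordance \cite{MZ}, with a homotopy $S^3\times[0,1]$ as the ambient space. Its relation to (b) underlies the work of Agol and Ren \cite{AR}, whose results on (c) for fibered knots therefore apply to $\gtop$. That fiberedness descends along smooth ribbon concordances is due to Silver \cite{Silver} and Kochloukova \cite{Koch}; see Sun \cite{Sun} for ribbon homology cobordisms. These last results start from a handle decomposition, which (a) does not provide.

\begin{cor}\label{cor:Order}
If $J$ is fibered and $J\gtop K$, then $g(J)\ge g(K)$, with equality only if $J=K$. The relation $\gtop$ is a partial order on the set of fibered knots.
\end{cor}

Theorem~\ref{thm:Main} allows one to obstruct a locally flat relation with smooth invariants. It is shown in \cite[Section~3.2]{FKLNP} that a prime knot $J$ with at most $12$ crossings and $J\gtop 12n_{582}$ must be $12n_{582}$ or $10_{99}$. The case of $10_{99}$ is left there as a question, and we decide it using Heegaard Floer correction terms.

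\begin{cor}\label{cor:Example}
The knot $10_{99}$ is not homotopy ribbon concordant to $12n_{582}$, for any choice of orientations and mirror images.
\end{cor}

Parts of the conjecture hold for many non-fibered knots as well. Recall that a group is {\it transfinitely nilpotent} if its lower central series, continued over all ordinals, reaches the trivial group.

\begin{thm}\label{thm:General}
Let $I,J,K$ be knots.
\begin{itemize}
\item[\rm(i)] Suppose that $\pi_K$ has no nontrivial perfect subgroup. This holds if $K$ is homogeneous, and in particular if $K$ is alternating or positive. If $I\gtop J\gtop K$, then $I\gtop K$.
\item[\rm(ii)] Suppose that the commutator subgroup of $\pi_J$ is transfinitely nilpotent. If $J\gtop K\gtop J$, then $J=K$.
\end{itemize}
In particular, $\gtop$ is a partial order on the set of knots whose groups have transfinitely nilpotent commutator subgroup.
\end{thm}

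This last class is the one treated by Gordon in the smooth category. Besides the fibered knots, it contains the two-bridge knots \cite{Johnson} and the alternating knots whose Alexander polynomial has prime power leading coefficient \cite{MM}. We do not prove the conjecture for all knots. For instance, our arguments leave it open for nontrivial knots with Alexander polynomial one.

Here is an outline of the proof that (a) implies (b). By Poincar\'e duality, the exterior of $C$ has the same kind of chain complex as the exterior of a ribbon concordance. One cannot simply replace such a space by a $2$--complex, as counterexamples to Wall's $D(2)$ problem have been announced \cite{OpenAI,BBMN}, so we argue with chain complexes throughout. A theorem of Kochloukova \cite{Koch} shows that the Novikov homology of the exterior vanishes, and we deduce that the commutator subgroup of $\pi_C$ is free. This forces $K$ to be fibered. The free group then turns out to have the right rank to come from a handlebody, which is the manifold $H$.

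Throughout, $X_J$, $X_K$ and $X$ denote the exteriors of $J$, $K$ and $C$. We write $\partial X=X_J\cup X_K$, the two pieces meeting in a torus, and we fix a meridian $\mu$ on this torus. Let $G=\pi_C$, let $t\in G$ be the class of $\mu$, and let $X_\infty$ be the infinite cyclic cover of $X$. The commutator subgroup of a group $\Gamma$ is $\Gamma'$, so that $\pi_1(X_\infty)=G'$. By $\deg\Delta_K$ we mean the breadth of the Alexander polynomial.

Section~\ref{sect:Surj} collects results that hold without any assumption of fiberedness. Section~\ref{sect:Fibered} shows that $G'$ is free when $J$ is fibered. The statements above are then deduced in Section~\ref{sect:Main}.


\section{Concordances which are $\pi_1$--surjective at one end}\label{sect:Surj}

We call a concordance $C$ from $J$ to $K$ {\it surjective} if $\pi_J\to G$ is surjective. We begin by describing the chain complex of the exterior of such a concordance. The reduction used in the proof is the one in Wall \cite{Wall}.

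\begin{lem}\label{lem:TwoTerm}
Let $C$ be a surjective concordance from $J$ to $K$, and let $Y$ be either $X_K$ or $\mu$. Then $C_*(X,Y;\Z G)$ is chain homotopy equivalent to a complex
\[
0\longrightarrow(\Z G)^n\stackrel{\partial}{\longrightarrow}(\Z G)^n\longrightarrow0
\]
concentrated in degrees $2$ and $1$, and $\partial$ becomes an isomorphism under the augmentation $\Z G\to\Z$. Moreover, $H^i(X;M)=0$ for every $\Z G$--module $M$ and every $i\ge3$.
\end{lem}
\begin{proof}
The pair $(X,X_J)$ is $1$--connected, so its homology vanishes in degrees $0$ and $1$ with any local coefficients. By Poincar\'e--Lefschetz duality,
\[
H^i(X,X_K;M)=0\qquad\text{for all $M$ and all $i\ge3$.}
\]
Since $X_K$ is homotopy equivalent to a $2$--complex, the same vanishing holds for $H^i(X;M)$ and $H^i(X,\mu;M)$.

Compact topological manifolds have finite homotopy type \cite{West}, so $C_*(X,Y;\Z G)$ is equivalent to a finite complex $C_*$ of finitely generated free modules. Suppose its top degree is $d\ge3$. The identity map of $C_d$ is a cocycle, and it is a coboundary because $H^d(C_*;C_d)=0$. Thus $C_d\to C_{d-1}$ is split injective. We may delete $C_d$ and replace $C_{d-1}$ by the cokernel, which is stably free. After repeating this, the top degree is at most $2$. Since $H_0(X,Y;\Z G)=0$, the map $C_1\to C_0$ is split surjective, and we may likewise delete $C_0$ and replace $C_1$ by the kernel.

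We are left with two finitely generated stably free modules, in degrees $2$ and $1$. Taking the direct sum with the identity map of a large free module makes both of them free. Finally $H_*(X,Y;\Z)=0$, so the augmented differential is an isomorphism and the two ranks agree.
\end{proof}

The next proposition limits the possible failure of the second condition in \eqref{eq:HR}. It follows the approach to the derived series taken by Strebel \cite{Strebel} and by Cochran and Harvey \cite{CH}.

\begin{prop}\label{prop:Perfect}
If $C$ is a surjective concordance from $J$ to $K$, then the kernel of $\pi_K\to G$ is contained in a perfect subgroup of $\pi_K$.
\end{prop}
\begin{proof}
Put $G_0=G$ and $G_{\beta+1}=\ker\big(G_\beta\to H_1(G_\beta;\Q)\big)$, and take intersections at limit ordinals. This series stabilizes at a normal subgroup $P$ with $H_1(P;\Q)=0$. Let $\Gamma=G/P$. The successive quotients of the series are torsion-free abelian, so $\Gamma$ is locally indicable.

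We use the following property of such groups \cite{Strebel,HS}: if $R$ is $\Z$ or $\F_p$, then a homomorphism of free $R\Gamma$--modules is injective whenever it is injective after applying the augmentation $R\Gamma\to R$. Together with Lemma~\ref{lem:TwoTerm}, this gives
\[
H_2(X,X_K;\Z\Gamma)=0,\qquad H_2(X,\mu;\F_p\Gamma)=0\quad\text{for all primes }p.
\]

Let $X_P$ be the cover of $X$ with fundamental group $P$. The second equation implies $H_2(X_P;\F_p)=0$ for all $p$, so $H_1(X_P;\Z)$ is torsion-free. As $H_1(X_P;\Q)=0$, we obtain $H_1(X;\Z\Gamma)=H_1(X_P;\Z)=0$. The first equation now gives $H_1(X_K;\Z\Gamma)=0$. This says that the kernel of $\pi_K\to\Gamma$ is perfect, and that kernel contains the kernel of $\pi_K\to G$.
\end{proof}

\begin{lem}\label{lem:Homogeneous}
If $K$ is a homogeneous knot, then $\pi_K$ has no nontrivial perfect subgroup.
\end{lem}
\begin{proof}
Let $F$ be the surface produced by Seifert's algorithm from a homogeneous diagram. Its complement has a free fundamental group $B$. By \cite{Cromwell}, $\deg\Delta_K=2g(F)$. Hence $F$ is incompressible, and $\pi_K$ is an HNN extension with vertex group $B\subset\pi_K'$. Moreover the Seifert matrix of $F$ is nonsingular, so the Mayer--Vietoris sequence of the infinite cyclic cover shows that $H_1(B;\Q)\to H_1(\pi_K';\Q)$ is an isomorphism and that $H_2(\pi_K';\Q)=0$.

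By the rational form of Stallings' theorem \cite{StHom}, the inclusion $B\to\pi_K'$ remains injective modulo each term of the rational lower central series. In the free group $B$ these terms have trivial intersection. A perfect subgroup $P\subset\pi_K$, on the other hand, lies in every term of the lower central series of $\pi_K'$, and so do its conjugates. Therefore $P$ meets each conjugate of $B$ trivially. It follows that $P$ acts freely on the Bass--Serre tree. So $P$ is both free and perfect, and hence trivial.
\end{proof}

We now carry Gordon's rigidity argument \cite[Lemma~3.2]{Gordon} over to the locally flat setting. In the last step we retract the exterior onto one end and combine the resulting degree-one map with $\pi_1$--injectivity, as Ni does for $2$--handle cobordisms in \cite[Section~3]{Ni}.

\begin{prop}\label{prop:Rigid}
If $J\gtop K$, then $\deg\Delta_J\ge\deg\Delta_K$. If equality holds and $\pi_J'$ is transfinitely nilpotent, then $J=K$.
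\end{prop}
\begin{proof}
Let $C$ be a homotopy ribbon concordance from $J$ to $K$. Over $\Z[t^{\pm1}]$, each of the two differentials in Lemma~\ref{lem:TwoTerm} has a determinant which equals $\pm1$ at $t=1$, so each is injective. Taking $Y=\mu$, we get $H_2(X_\infty;\Z)=0$, and hence $H_2(G';\Z)=0$. Taking $Y=X_K$, we see that the first of the maps
\[
H_1(\pi_K';\Z)\longrightarrow H_1(G';\Z)\longleftarrow H_1(\pi_J';\Z)
\]
is injective. The second is surjective. The Alexander module of a knot is a torsion-free abelian group whose rank is the degree of the Alexander polynomial. This gives the inequality, which is also contained in \cite{FP}.

Assume now that equality holds and that $\pi_J'$ is transfinitely nilpotent. The kernel of $H_1(\pi_J';\Z)\to H_1(G';\Z)$ is torsion-free of rank zero, so it vanishes. Let $N\subset\pi_J'$ be the kernel of $\pi_J\to G$. From the exact sequence
\[
H_2(G';\Z)\longrightarrow N/[\pi_J',N]\longrightarrow H_1(\pi_J';\Z)\longrightarrow H_1(G';\Z)
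\]
we get $N=[\pi_J',N]$. By transfinite induction, $N$ lies in every term of the lower central series of $\pi_J'$. Thus $N=1$, and $\pi_J\to G$ is an isomorphism.

Since $X_J$ is aspherical, its identity map extends to a retraction $X\to X_J$. Let $f:X_K\to X_J$ be the restriction. It is the identity on the common boundary torus, so it has degree one and is surjective on $\pi_1$. It is also injective on $\pi_1$, by \eqref{eq:HR}. So $f$ induces an isomorphism $\pi_K\cong\pi_J$ preserving the oriented meridian and longitude, and $J=K$ by Waldhausen's theorem \cite{Waldhausen}.
\end{proof}


\section{Surjective concordances from a fibered knot}\label{sect:Fibered}

This section is devoted to the structure of the infinite cyclic cover when $J$ is fibered. No assumption is made on $K$.

\begin{prop}\label{prop:Free}
Let $C$ be a surjective concordance from a fibered knot $J$ to a knot $K$. Then $G'$ is a free group of some finite rank $r$, and
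\[
\chi(\partial X_\infty)=2-2r,
\]
where the Euler characteristic is computed from rational homology.
\end{prop}

We keep the hypotheses of the proposition until the end of the section. Every element of $\Z G$ is uniquely a finite sum $\sum a_kt^k$ with $a_k\in\Z G'$. The {\it Novikov rings} $\Lambda_+$ and $\Lambda_-$ consist of the formal sums $\sum a_kt^k$ in which $a_k=0$ for $k\ll0$ and for $k\gg0$, respectively. Kochloukova \cite{Koch} proved that for every finitely generated group with a homomorphism onto $\Z$, the matrix rings over its Novikov rings are von Neumann finite. Equivalently, every surjective endomorphism of $(\Lambda_\pm)^n$ is an isomorphism.

\begin{lem}\label{lem:Novikov}
If $M$ is a module over $\Lambda_+$ or over $\Lambda_-$, then $H^*(X;M)=0$.
\end{lem}
\begin{proof}
Let $x_1,\dots,x_{2g}$ be a basis of the free group $\pi_J'$, and let $\varepsilon=\pm1$. There is a presentation
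\[
\pi_J=\langle x_1,\dots,x_{2g},t\mid t^{-\varepsilon}x_it^{\varepsilon}=w_i,\ 1\le i\le 2g\rangle,
\]
where each $w_i$ is a word in the $x_j$. The module $H_1(X_J,\mu;\Lambda_\varepsilon)$ is presented by the matrix of Fox derivatives of the relators with respect to the $x_j$. This matrix is
\[
t^{-\varepsilon}-D=t^{-\varepsilon}(1-t^{\varepsilon}D),
\]
where $D$ has entries in $\Z G'$. The geometric series in $t^{\varepsilon}D$ converges over $\Lambda_\varepsilon$, so the matrix is invertible and $H_1(X_J,\mu;\Lambda_\varepsilon)=0$.

We also have $H_1(X,X_J;\Lambda_\varepsilon)=0$, so the exact sequence of the triple $(X,X_J,\mu)$ gives $H_1(X,\mu;\Lambda_\varepsilon)=0$. Thus the differential in Lemma~\ref{lem:TwoTerm} for $Y=\mu$ is surjective over $\Lambda_\varepsilon$. By Kochloukova's theorem it is an isomorphism, and $H_*(X,\mu;\Lambda_\varepsilon)=0$. Since $t-1$ is a unit of $\Lambda_\varepsilon$, we have $H_*(\mu;\Lambda_\varepsilon)=0$ as well. So $C_*(X;\Lambda_\varepsilon)$ is an acyclic complex of free modules which is bounded below. Such a complex is contractible, and the lemma follows.
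\end{proof}

The passage from Novikov acyclicity to the infinite cyclic cover is a known device; compare Hillman and Kochloukova \cite{HK} and Fisher \cite{Fisher}. We need it in the following form.

\begin{lem}\label{lem:Shift}
For every $\Z G'$--module $M$ and every $i$, we have
\[
H^i(X_\infty;M)\cong H^{i+1}(X;\Z G\otimes_{\Z G'}M).
\]
\end{lem}
\begin{proof}
Write $\Z G\otimes_{\Z G'}M=\bigoplus_{k\in\Z}M_k$, where $M_k=t^k\otimes M$. The product $\prod_kM_k$ is the $\Z G$--module coinduced from $M$, so Shapiro's lemma gives $H^i(X;\prod_kM_k)\cong H^i(X_\infty;M)$. Let $M_+$ and $M_-$ be the submodules of the product whose elements have vanishing $k$--th component for $k\ll0$ and for $k\gg0$, respectively. The diagonal and the difference give an exact sequence of $\Z G$--modules
\[
0\longrightarrow\bigoplus_kM_k\longrightarrow M_+\oplus M_-\longrightarrow\prod_kM_k\longrightarrow0.
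\]
The action of $\Z G$ on $M_\pm$ extends to $\Lambda_\pm$. By Lemma~\ref{lem:Novikov}, $H^*(X;M_+\oplus M_-)=0$, so the connecting homomorphisms of this sequence are isomorphisms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Free}]
By Lemmas~\ref{lem:TwoTerm} and~\ref{lem:Shift}, $H^i(X_\infty;M)=0$ for all $M$ and all $i\ge2$. Since $H^2(G';M)$ injects into $H^2(X_\infty;M)$, the group $G'$ has cohomological dimension at most one. It is finitely generated, being a quotient of $\pi_J'$. By a theorem of Stallings \cite{StEnds}, it is free. If $r$ is its rank, then $\chi(X_\infty)=1-r$.

Lemma~\ref{lem:Shift} for $M=\Q$, followed by duality in $X$, gives
\begin{align*}
H^i(X_\infty;\Q)&\cong H^{i+1}(X;\Q[t^{\pm1}])\\
&\cong H_{3-i}(X,\partial X;\Q[t^{\pm1}])=H_{3-i}(X_\infty,\partial X_\infty;\Q).
\end{align*}
Hence $\chi(X_\infty,\partial X_\infty)=-\chi(X_\infty)$, and
\[
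\chi(\partial X_\infty)=\chi(X_\infty)-\chi(X_\infty,\partial X_\infty)=2-2r.\qedhere
\]
\end{proof}


\section{Proofs of the main results}\label{sect:Main}

We first establish the three implications in Theorem~\ref{thm:Main}, and then turn to Theorem~\ref{thm:General} and the two corollaries.

\begin{proof}[Proof of Theorem~\ref{thm:Main}, $(a)\Rightarrow(b)$]
Let $C$ be a homotopy ribbon concordance from $J$ to $K$. By Proposition~\ref{prop:Free}, $G'$ is free of finite rank $r$. The group $\pi_K'$ embeds in $G'$, so it is free too. Its abelianization is the Alexander module of $K$, which has finite rank. Thus $\pi_K'$ is finitely generated, and $K$ is fibered by Stallings' fibration theorem \cite{StFib}.

Now $\partial X$ fibers over the circle, with fiber $\Sigma=(-F_J)\cup F_K$ and monodromy $\varphi=\varphi_J\cup\varphi_K$. Since $\partial X_\infty=\Sigma\times\mathbb R$, Proposition~\ref{prop:Free} shows that $\Sigma$ has genus $r$. The map $\pi_1(\Sigma)\to G'$ is onto, since it is already onto when restricted to $\pi_1(F_J)=\pi_J'$.

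An epimorphism from the group of a closed orientable surface of genus $r$ to a free group of rank $r$ is always induced by the inclusion of the surface as the boundary of a handlebody \cite{Jaco,LR}. So $\Sigma$ bounds a handlebody $H$ with
\[
\ker\big(\pi_1(\Sigma)\to\pi_1(H)\big)=\ker\big(\pi_1(\Sigma)\to G'\big)=\ker\big(\pi_1(\partial X)\to G\big).
\]
This subgroup is normal in $\pi_1(\partial X)$, so it is invariant under $\varphi$. By Dehn's lemma, $\varphi$ takes a complete system of meridians of $H$ to another such system. Hence $\varphi$ extends to a diffeomorphism of $H$.

It remains to check that $H$ has the required form. Compress a push-off of $F_J$ in $H$ as many times as possible, and fill each resulting sphere with the ball that it bounds in $H$. This sweeps out a compression body $V\subset H$ containing $F_J$, whose frontier $S$ is $\pi_1$--injective in $H$. As $\pi_1(H)$ is free, $S$ has no closed component. So $S$ is connected, and $\partial S$ is parallel to $\partial F_J$. Let $U$ be the closure of $H\setminus V$. Then
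\[
\pi_1(H)=\pi_1(V)*_{\pi_1(S)}\pi_1(U)
\]
is an amalgamated free product. Since $\pi_1(F_J)\to\pi_1(H)$ is onto, the first factor is the whole group, and so $\pi_1(S)\to\pi_1(U)$ is an isomorphism. The manifold $U$ is irreducible, hence $U\cong S\times[0,1]$; this is \cite[Theorem~10.2]{Hempel} if $S$ is not a disk, and otherwise $U$ is a ball. The rest of $\partial U$ is $F_K$, up to a collar of its boundary. Finally, $V$ is obtained from a collar of $S$ by attaching $1$--handles. So $H$ is $F_K\times[0,1]$ with $1$--handles attached to $F_K\times\{1\}$.
\end{proof}

The other two implications use familiar constructions (see \cite{CG,LM,AR}), which we recall for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:Main}, $(b)\Rightarrow(c)\Rightarrow(a)$]
Assume (b). Let $\Phi:H\to H$ extend $\varphi_J\cup\varphi_K$, and let $k$ be the number of $1$--handles of $H$. After an isotopy relative to $\partial H$, the map $\Phi$ is a product on a collar of $F_K$. Its mapping torus $E$ is a smooth $4$--manifold with boundary $X_J\cup X_K$. Divide the base circle into two arcs. Each $1$--handle of $H$ yields a $4$--dimensional $1$--handle over the first arc and a $2$--handle over the second. So $E$ is built from a collar of $X_K$ with $k$ handles of each of the indices $1$ and $2$.

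Since $\pi_1(F_J)\to\pi_1(H)$ is onto, so is $\pi_J\to\pi_1(E)$, and $\pi_1(E)$ is normally generated by the meridian. In particular $H_1(E,X_K;\Z)=0$, and the handle count gives $H_*(E,X_K;\Z)=0$. Attach $S^1\times[0,1]\times D^2$ to $E$ along a neighborhood of the torus $X_J\cap X_K$ in $\partial E$, gluing $\partial D^2$ to the meridian. The result is a simply connected smooth homology cobordism $Z$ from $S^3$ to $S^3$, hence an $h$--cobordism. The annulus $S^1\times[0,1]\times\{0\}$ is a concordance from $J$ to $K$ with exterior $E$. This proves (c).

Assume (c). The $h$--cobordism is homeomorphic to $S^3\times[0,1]$ by Freedman's work \cite{FQ}, so the annulus is a locally flat concordance from $J$ to $K$. Its exterior is built from a collar of $X_J$ with handles of indices $2$ and $3$, so $\pi_J$ surjects onto its group. The group $\pi_K$ injects, by the theorem of Gerstenhaber and Rothaus and the residual finiteness of $\pi_K$; see \cite[Lemma~3.1]{Gordon} and \cite[Proposition~2.1]{DLVW}. This proves (a).
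\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:General}]
For (i), stack homotopy ribbon concordances from $I$ to $J$ and from $J$ to $K$. By van Kampen's theorem the result is a surjective concordance from $I$ to $K$, and by Proposition~\ref{prop:Perfect} it is a homotopy ribbon concordance. The assertion about homogeneous knots is Lemma~\ref{lem:Homogeneous}.

For (ii), the first part of Proposition~\ref{prop:Rigid}, applied in both directions, gives $\deg\Delta_J=\deg\Delta_K$. The second part then gives $J=K$.

The last statement follows from (i) and (ii), since a perfect subgroup of $\pi_K$ lies in every term of the transfinite lower central series of $\pi_K'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Order}]
By Theorem~\ref{thm:Main}, $K$ is fibered. So $\deg\Delta_J=2g(J)$ and $\deg\Delta_K=2g(K)$. The commutator subgroup of a fibered knot group is free, hence residually nilpotent. The two assertions now follow from Proposition~\ref{prop:Rigid} and Theorem~\ref{thm:General}.
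\end{proof}

Let $\Sigma_2(K)$ be the double branched cover of $K$, and let $d$ be the correction term of Ozsv\'ath and Szab\'o \cite{OSzAbs}.

\begin{prop}\label{prop:dInv}
Suppose that $J$ is fibered and $J\gtop K$. For every $\mathrm{Spin}^c$ structure $\mathfrak s$ on $\Sigma_2(K)$, there is a $\mathrm{Spin}^c$ structure $\mathfrak s'$ on $\Sigma_2(J)$ such that
\[
d(\Sigma_2(J),\mathfrak s')=d(\Sigma_2(K),\mathfrak s).
\]
\end{prop}
\begin{proof}
Let $W$ be the double cover of the $h$--cobordism in Theorem~\ref{thm:Main}(c), branched along the smooth concordance. It is a smooth cobordism between $\Sigma_2(K)$ and $\Sigma_2(J)$, built from a collar of $\Sigma_2(K)$ with $1$--handles and $2$--handles. Its relative chain complex is given by a square matrix over $\Z[\Z/2]$ with invertible augmentation. This matrix is invertible over the local ring $\F_2[\Z/2]$. So $H_*(W,\Sigma_2(K);\F_2)=0$, and $W$ is a rational homology cobordism.

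As there are no $3$--handles, $H^3(W,\Sigma_2(K);\Z)=0$. Thus $H^2(W;\Z)$ maps onto $H^2(\Sigma_2(K);\Z)$, and $\mathfrak s$ extends over $W$. Let $\mathfrak s'$ be the restriction of an extension to $\Sigma_2(J)$. The conclusion holds because $d$ is invariant under $\mathrm{Spin}^c$ rational homology cobordism \cite[Theorem~1.2]{OSzAbs}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Example}]
Let $J=10_{99}$ and $K=12n_{582}$. The knot $J$ is alternating and fibered, with determinant $81$. Up to mirroring, $K$ is the pretzel knot $P(3,-3,6)$. By Proposition~\ref{prop:dInv}, it is enough to show that every correction term of $\Sigma_2(J)$ has absolute value at most $\frac74$, while some correction term of $\Sigma_2(K)$ has absolute value at least $2$. Since $d$ changes sign with the orientation, neither claim depends on orientations.

For an alternating diagram, \cite[Theorem~3.4]{OSzBr} expresses each correction term of the double branched cover as $(c^2+m)/4$, where $c$ is a characteristic covector of the negative definite Goeritz form and $m$ is the rank of this form. Here $m+1$ is the number of vertices of one of the two checkerboard graphs, and the other graph plays the same role for the mirror image. Take an alternating diagram of $J$ with $10$ crossings. Its two checkerboard graphs have $12$ vertices in total, and each has $10$ edges and $81$ spanning trees. A graph with $10$ edges and at most $3$ vertices has at most $\binom{10}{2}=45$ spanning trees. So each graph has at least $4$ vertices, and hence at most $8$. Thus $m\le7$ for both graphs, which proves the first claim.

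Up to orientation, $\Sigma_2(K)$ is the Seifert fibered space with invariants
\[
\textstyle\big(0;-\frac13,\frac13,-\frac16\big)=\big(-2;\frac23,\frac13,\frac56\big).
\]
It bounds the plumbing of nine spheres in which $v_1,\dots,v_8$ form a linear chain and have square $-2$, while $v_9$ has square $-3$ and meets only $v_3$. The first eight spheres span the negative of the $A_8$ lattice, and the $(3,3)$ entry of the inverse Cartan matrix of $A_8$ is $3\cdot6/9=2$. So the component of $v_9$ orthogonal to $v_1,\dots,v_8$ has square $-3+2=-1$. It follows that the plumbing is negative definite, and that the covector $c$ defined by
\[
c(v_9)=1,\qquad c(v_1)=\dots=c(v_8)=0
\]
has $c^2=-1$. This covector is characteristic. For a negative definite filling of a rational homology sphere, \cite[Theorem~9.6]{OSzAbs} gives $c^2+b_2\le4d$, where $d$ is the correction term of the induced $\mathrm{Spin}^c$ structure on the boundary. In our case $d\ge(-1+9)/4=2$, which proves the second claim.
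\end{proof}


\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, {\it Ribbon concordance of knots is a partial ordering}, Commun. Am. Math. Soc. {\bf 2} (2022), 374--379.

\bibitem{AR} I.~Agol and Q.~Ren, {\it Ribbon concordance of fibered knots and compressions of surface homeomorphisms}, preprint (2026), arXiv:2603.10884.

\bibitem{BBMN} L.~Bartholdi, M.~R.~Bridson, R.~Mikhailov and J.~Nicholson, {\it Two-generator presentations with a relation gap}, preprint (2026), arXiv:2610.23637.

\bibitem{CG} A.~J.~Casson and C.~McA.~Gordon, {\it A loop theorem for duality spaces and fibred ribbon knots}, Invent. Math. {\bf 74} (1983), 119--137.

\bibitem{CH} T.~Cochran and S.~Harvey, {\it Homology and derived series of groups}, Geom. Topol. {\bf 9} (2005), 2159--2191.

\bibitem{Cromwell} P.~R.~Cromwell, {\it Homogeneous links}, J. London Math. Soc. (2) {\bf 39} (1989), 535--552.

\bibitem{DLVW} A.~Daemi, T.~Lidman, D.~S.~Vela-Vick and C.-M.~M.~Wong, {\it Ribbon homology cobordisms}, Adv. Math. {\bf 408} (2022), 108580.

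\bibitem{Fisher} S.~P.~Fisher, {\it On the cohomological dimension of kernels of maps to $\Z$}, preprint (2024).

\bibitem{FQ} M.~H.~Freedman and F.~Quinn, {\it Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem{FKLNP} S.~Friedl, T.~Kitayama, L.~Lewark, M.~Nagel and M.~Powell, {\it Homotopy ribbon concordance, Blanchfield pairings, and twisted Alexander polynomials}, Canad. J. Math. {\bf 74} (2022), 1137--1176; arXiv:2007.15289.

\bibitem{FP} S.~Friedl and M.~Powell, {\it Homotopy ribbon concordance and Alexander polynomials}, Arch. Math. (Basel) {\bf 115} (2020), 717--725.

\bibitem{Gordon} C.~McA.~Gordon, {\it Ribbon concordance of knots in the $3$-sphere}, Math. Ann. {\bf 257} (1981), 157--170.

\bibitem{Hempel} J.~Hempel, {\it $3$-manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{HK} J.~A.~Hillman and D.~H.~Kochloukova, {\it Finiteness conditions and $PD_r$-group covers of $PD_n$-complexes}, Math. Z. {\bf 256} (2007), 45--56.

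\bibitem{HS} J.~Howie and H.~R.~Schneebeli, {\it Homological and topological properties of locally indicable groups}, Manuscripta Math. {\bf 44} (1983), 71--93.

\bibitem{Jaco} W.~Jaco, {\it Heegaard splittings and splitting homomorphisms}, Trans. Amer. Math. Soc. {\bf 144} (1969), 365--379.

\bibitem{Johnson} J.~Johnson, {\it Residual torsion-free nilpotence, bi-orderability, and two-bridge links}, Canad. J. Math. {\bf 76} (2024).

\bibitem{Koch} D.~H.~Kochloukova, {\it Some Novikov rings that are von Neumann finite and knot-like groups}, Comment. Math. Helv. {\bf 81} (2006), 931--943.

\bibitem{LM} K.~Larson and J.~Meier, {\it Fibered ribbon disks}, J. Knot Theory Ramifications {\bf 24} (2015); arXiv:1410.4854.

\bibitem{LR} C.~J.~Leininger and A.~W.~Reid, {\it The co-rank conjecture for $3$-manifold groups}, Algebr. Geom. Topol. {\bf 2} (2002), 37--50.

\bibitem{MM} E.~J.~Mayland, Jr. and K.~Murasugi, {\it On a structural property of the groups of alternating links}, Canad. J. Math. {\bf 28} (1976), 568--588.

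\bibitem{MZ} M.~Miller and I.~Zemke, {\it Knot Floer homology and strongly homotopy-ribbon concordances}, Math. Res. Lett. {\bf 28} (2021), 849--861.

\bibitem{Ni} Y.~Ni, {\it Null-homotopic knots have Property R}, Math. Proc. Cambridge Philos. Soc. {\bf 175} (2023).

\bibitem{OpenAI} OpenAI, {\it A counterexample to Wall's $D(2)$ problem}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{OSzAbs} P.~Ozsv\'ath and Z.~Szab\'o, {\it Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. {\bf 173} (2003), 179--261.

\bibitem{OSzBr} P.~Ozsv\'ath and Z.~Szab\'o, {\it On the Heegaard Floer homology of branched double-covers}, Adv. Math. {\bf 194} (2005), 1--33.

\bibitem{Silver} D.~S.~Silver, {\it On knot-like groups and ribbon concordance}, J. Pure Appl. Algebra {\bf 82} (1992), 99--105.

\bibitem{StFib} J.~Stallings, {\it On fibering certain $3$-manifolds}, in: Topology of $3$-manifolds and related topics, Prentice-Hall, 1962, 95--100.

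\bibitem{StHom} J.~Stallings, {\it Homology and central series of groups}, J. Algebra {\bf 2} (1965), 170--181.

\bibitem{StEnds} J.~Stallings, {\it On torsion-free groups with infinitely many ends}, Ann. of Math. (2) {\bf 88} (1968), 312--334.

\bibitem{Strebel} R.~Strebel, {\it A homological approach to the derived series of a group}, Comment. Math. Helv. {\bf 49} (1974), 302--332.

\bibitem{Sun} B.~Sun, {\it Twisted Alexander polynomials and fibered classes in ribbon homology cobordisms}, preprint (2026), arXiv:2604.20785.

\bibitem{Waldhausen} F.~Waldhausen, {\it On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. (2) {\bf 87} (1968), 56--88.

\bibitem{Wall} C.~T.~C.~Wall, {\it Finiteness conditions for CW-complexes}, Ann. of Math. (2) {\bf 81} (1965), 56--69.

\bibitem{West} J.~E.~West, {\it Mapping Hilbert cube manifolds to ANR's: a solution of a conjecture of Borsuk}, Ann. of Math. (2) {\bf 106} (1977), 1--18.

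\end{thebibliography}
\end{document}
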